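\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Moduli spaces of toric and semitoric systems]{Identifying the Moduli Spaces of Toric and Semitoric Systems up to Homeomorphism}
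\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to homeomorphism, every connected component of the moduli space of simple semitoric integrable systems. These components were known to be path-connected. We show that a component with $m\geq1$ focus-focus points is the product of an $m$-torus and an explicit contractible space which does not depend on $m$. We also describe the component with $m=0$, which has the homotopy type of a circle. No compactness or finiteness assumption is made. In the topology given by the action Taylor series the twisting index no longer separates systems, and we identify the resulting spaces as well. The same method shows that the moduli space of symplectic toric manifolds of any dimension $2n\geq4$ is homeomorphic to the space of finitely supported sequences in $\ell^2$. In particular it is contractible, which answers a question of Pelayo and Santos.
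\end{abstract}

\maketitle

\section{Introduction}

Symplectic toric manifolds are classified by Delzant polytopes~\cite{De}. Simple semitoric integrable systems are classified by a polygon with marked points, each of which carries a formal power series and an integer called the twisting index~\cite{PV09,PV11}. Both classifications give a topology to the set of isomorphism classes, see~\cite{PPRS} for the toric case and Palmer~\cite{Pa} for the semitoric case. Pelayo and V\~u Ng\d{o}c asked for a description of the resulting spaces~\cite[Problems 2.42 and 2.43]{PV12}.

The known answers mainly concern connectivity. Kane, Palmer and Pelayo~\cite[Theorem~1.2]{KPP} proved that the space $\cT_{m,\vec k}$ of simple semitoric systems with $m$ focus-focus points and twisting index class $\vec k$ is path-connected. These spaces, with $\cT_0$ for $m=0$, are the components of the moduli space $\cT$. The space $\cD(n)$ of Delzant $n$-polytopes was shown to be path-connected for $n=2$ in~\cite{PPRS}, and for all $n$ by Pelayo and Santos~\cite{PS}. The latter paper also proves that $\cD(2)$ is simply connected and that $\cD(n)$ is weakly contractible in a strictly finer CW topology. It leaves open whether $\cD(n)$ is simply connected for $n\geq3$.

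In this paper we find the homeomorphism types of all of these spaces. Instead of joining two polygons by a sequence of moves, we find a dense family of compact polygons which is convex under Minkowski addition. This determines the homotopy type and the structure of the compact part. The noncompact polygons, which may have infinitely many corners, require a separate construction.

Write $S^1=\R/\Z$, and let $\ell^2_f\subset\ell^2$ be the subspace of finitely supported sequences. Let $Q=[0,1]^{\N\times\N}$ be the Hilbert cube, viewed as a space of infinite matrices. Let $\sigma\subset Q$ consist of the matrices with finitely many nonzero entries, and $\Omega\subset Q$ of those with finitely many nonzero entries in each row. Our basic model is
\[
\Y=\big(\sigma\times(-1,1)\big)\cup\big(\Omega\times\{-1,1\}\big)\subset Q\times[-1,1].
\]
A variant $\Y_0$ is given in Definition~\ref{def_Y0}.

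\begin{Theorem}\label{thm_A}
With the topology of~{\rm\cite{Pa,KPP}}, for all $m\geq1$ and $\vec k\in\Z^m$ there are homeomorphisms
\[
\cT_{m,\vec k}\cong (S^1)^m\times\R^\N\times\Y,\qquad \cT_0\cong\R\times\Y_0 .
\]
The subspaces of compact systems are homeomorphic to $(S^1)^m\times\R^\N\times\ell^2_f$ and to $S^1\times\ell^2_f$, respectively.
\end{Theorem}

\begin{Corollary}\label{cor_A}
Each component of $\cT$ is an absolute neighborhood retract. For $m\geq 1$ the circle-valued coefficients of the Taylor series define a trivial bundle $\cT_{m,\vec k}\to(S^1)^m$ with contractible fiber, and $\cT_0$ is homotopy equivalent to $S^1$. Every homeomorphism of $\cT$ preserves the set of compact systems, so no component is homogeneous.
\end{Corollary}

In particular, the component of the Jaynes--Cummings system has fundamental group $\Z$ and no higher homotopy groups.

Palmer's topology separates different twisting index classes by definition. However, the twisting index and the circle-valued coefficient can be combined into one real coefficient of the action Taylor series~\cite{PPT,AHP}. We call the topology in which this coefficient varies continuously the \emph{action topology} (Definition~\ref{def_action}). In it the hypothesis on the twisting index in~\cite[Theorem~1.2]{KPP} can be dropped.

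\begin{Theorem}\label{thm_B}
For every $m\geq1$, the set of all isomorphism classes of simple semitoric systems with $m$ focus-focus points, with the action topology, is homeomorphic to $S^1\times\R^\N\times\Y$. In particular it is path-connected.
\end{Theorem}

Our last theorem answers the question of Pelayo and Santos.

\begin{Theorem}\label{thm_C}
For every $n\geq2$, the moduli space $\cD(n)$ of compact symplectic toric manifolds of dimension $2n$ is homeomorphic to $\ell^2_f$. In particular it is contractible.
\end{Theorem}

\begin{Remark}
As in~\cite{KPP}, a deformation here is a continuous path of invariants, and the underlying manifold may change along it. We do not treat non-simple systems, or topologies in which the number of focus-focus points can vary.
\end{Remark}

The study of spaces of convex sets by infinite-dimensional topology goes back to~\cite{NQS}. For convex sets in linear spaces see~\cite{CDM}, and for the space of all convex polyhedra see~\cite[Exercise~4.3.7]{BRZ}. The device of trapping a non-convex family between two convex ones is used by Belegradek~\cite{Be} for smooth convex bodies. Minkowski sums and common unimodular refinements are applied to $\cD(n)$ in~\cite{PS}. Our straightening of a semitoric polygon is modeled on the change of cuts in~\cite{VN} and on the almost toric blow-up of~\cite{Sy}.

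Symplectic geometry enters only in Section~\ref{sec_app}. In Section~\ref{sec_results} we define the spaces of polygons and state our result about them. In Section~\ref{sec_setup} we collect the topological tools and prove a recognition criterion for the model spaces. Section~\ref{sec_toric} treats toric polytopes and Section~\ref{sec_semitoric} treats semitoric polygons. In Section~\ref{sec_app} we deduce the results on semitoric systems.

\section{Polygons and model spaces}\label{sec_results}

\subsection{Semitoric polygons}
Let $\cB$ be the set of closed convex subsets of $\R^2$ which have nonempty interior and contain no vertical half-line. Each $K\in\cB$ has the form
\[
K=\{(x,y)\mid x\in I_K,\ y_K^-(x)\leq y\leq y_K^+(x)\},
\]
where $I_K$ is a closed interval, $y_K^-$ is convex and $y_K^+$ is concave. The graphs of $y_K^+$ and $y_K^-$ are the \emph{top} and \emph{bottom} boundaries.

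Fix an \emph{admissible measure} $\nu=\gamma(x)\,dx\,dy$. This means that $x\gamma(x)$ is integrable and that $\gamma>0$ is bounded and bounded away from zero on compact intervals. We give $\cB$ the metric $\nu(K\ast K')$, where $\ast$ is the symmetric difference.

A \emph{rational polygon} is an element of $\cB$ whose boundary is locally a finite union of segments with rational directions. A corner is \emph{Delzant} if its primitive edge vectors form a basis of $\Z^2$. A \emph{Delzant polygon} is a rational polygon, not necessarily compact, all of whose corners are Delzant. Reduced fractions $p/q$ and $p'/q'$ with positive denominators are \emph{neighbors} if $|pq'-p'q|=1$, and then their \emph{mediant} is $(p+p')/(q+q')$. Two non-vertical edges form a Delzant corner exactly when their slopes are neighbors. A non-vertical edge and a vertical one do so exactly when the slope of the former is an integer.

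The following is the definition in~\cite[Section~6.1]{KPP}, written in terms of slopes.

\begin{Definition}
A \emph{primitive semitoric polygon} of defect $m\geq0$ is a pair $(\De,\la)$, where $\De$ is a rational polygon and $\la_1<\dots<\la_m$ are interior points of $I_\De$, such that:
\begin{enumerate}
\item over each $\la_j$ the top boundary has a corner whose left slope $s$ and right slope $s'$ satisfy either $s'+1=s$ (a \emph{fake} corner), or $s'+1<s$ with $s'+1$ and $s$ neighbors (a \emph{hidden} corner);
\item all other corners are Delzant.
\end{enumerate}
\end{Definition}

Let $\cP_m$ be the space of these pairs, with the topology from $\cB\times\R^m$, modulo vertical translations. Let $\cP_m^c$ be the subspace where $\De$ is compact. The group $\Z$ acts on both through the shear $(x,y)\mapsto(x,y+x)$.

\subsection{Model spaces}
For $Z\subset Q\times[-1,1]$ let $\Cone Z=\{(uz,u)\mid z\in Z,\ 0\leq u\leq1\}$. Its apex is $0$.

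\begin{Definition}\label{def_Y0}
$\Y_0=\{(\theta,z)\in S^1\times\Cone\Y\mid z\neq0\text{ or }\theta\in\Q/\Z\}$.
\end{Definition}

The two copies of $\Omega$ in $\Y$ correspond to the polygons which are unbounded to the right and to the left. The points of $\Y_0$ with $z=0$ correspond to strips with rational slope.

\begin{Theorem}\label{thm_poly}
Let $m\geq0$.
\begin{enumerate}
\item $\cP_m$ is an absolute retract, $\cP_m^c\cong\ell^2_f$, and $\cP_m^c/\Z\cong S^1\times\ell^2_f$.
\item If $m\geq1$, then $\cP_m\cong\R\times\Y$ and $\cP_m/\Z\cong S^1\times\R\times\Y$.
\item $\cP_0/\Z\cong\R\times\Y_0$.
\end{enumerate}
\end{Theorem}

\section{Topological set-up: Hilbert cube manifolds and absorbers}\label{sec_setup}

Spaces are separable and metrizable, and maps are continuous. We abbreviate absolute (neighborhood) retract to A(N)R. A subset $X\subset M$ is \emph{homotopy dense} if there is a homotopy $H_t$ of $M$ with $H_0=\mathrm{id}$ and $H_t(M)\subset X$ for $t>0$. A closed subset of an ANR is a \emph{$Z$-set} if its complement is homotopy dense. A \emph{$\sigma Z$-set} is a countable union of $Z$-sets, and a \emph{$Z$-embedding} is an embedding onto a $Z$-set. A \emph{$Q$-manifold} is a space locally homeomorphic to open subsets of $Q$.

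\begin{Definition}
Let $X$ be a subset of a $Q$-manifold $M$.
\begin{enumerate}
\item $X$ is an \emph{fd-cap set} if it is a union of finite-dimensional compact $Z$-sets $F_1\subset F_2\subset\cdots$ with the following property. For every finite-dimensional compact $L\subset M$ and every $j$, there are embeddings of $L$ into the sets $F_n$ which are arbitrarily close to the inclusion and fix $L\cap F_j$ pointwise.
\item $X$ is an \emph{absorber} if it is an $F_{\sigma\delta}$-set contained in a $\sigma Z$-set and has the following property. For every $F_{\sigma\delta}$-set $A\subset Q$, every map $f\colon Q\to M$ which is a $Z$-embedding on a compact set $L$ can be approximated by $Z$-embeddings $g$ with $g|_L=f|_L$ and $g^{-1}(X)\setminus L=A\setminus L$.
\end{enumerate}
\end{Definition}

We use the following known results. General references are~\cite{BRZ,Ch76,Sa}.

\begin{itemize}
\item[(T1)] Convex subsets of Fr\'echet spaces are ARs, and the infinite-dimensional compact ones are homeomorphic to $Q$. Homotopy density is transitive. If $X$ is homotopy dense in $M$, then the inclusion is a homotopy equivalence, and $X$ is an ANR if and only if $M$ is.
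\item[(T2)] (Toru\'nczyk~\cite{To}.) A locally compact ANR is a $Q$-manifold if and only if any two maps from $Q$ into it can be approximated by maps with disjoint images. In particular, a locally compact space containing a homotopy dense $Q$-manifold is a $Q$-manifold.
\item[(T3)] (\cite{Ch76}.) Let $M$ be a $Q$-manifold. Then $M\times[0,1]\cong M$, and the homeomorphism type of $M\times[0,\infty)$ depends only on the homotopy type of $M$. Two properly homotopic $Z$-embeddings into $M$ differ by a homeomorphism of $M$ isotopic to the identity. A compact subset of a $\sigma Z$-set of $M$ is a $Z$-set.
\item[(T4)] (\cite{Ch71}, see also~\cite{Sa}.) Being an fd-cap set is a local property. It is preserved by adding countably many finite-dimensional compact $Z$-sets. An fd-cap set is homotopy dense and is a manifold modeled on $\ell^2_f$. Homotopy equivalent $\ell^2_f$-manifolds are homeomorphic.
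\item[(T5)] (\cite{Ch71}; \cite{BGM}, \cite[Section~1.7]{BRZ}.) Let $X,X'$ be two fd-cap sets, or two absorbers, in a $Q$-manifold $M$. For every open cover $\mathcal U$ of $M$ there is a homeomorphism of $M$ which is $\mathcal U$-close to the identity and carries $X$ onto $X'$.
\end{itemize}

\subsection{Convex sets}
The next lemma is standard in substance, compare~\cite{CDM} and~\cite[Section~6]{Be}.

\begin{Lemma}\label{lem_convex}
Let $M$ be a locally compact convex subset of a Banach space, and let $C\subset X\subset M$ with $C$ convex and dense in $M$. Suppose that $X$ is a countable union of finite-dimensional compact sets and that $M\setminus X$ is homotopy dense in $M$. Then $M$ is a contractible $Q$-manifold, $X$ is an fd-cap set in $M$, and $X\cong\ell^2_f$.
\end{Lemma}

\begin{proof}
Let $\{c_i\}$ be a countable dense subset of $C$. Take a locally finite partition of unity $\{\chi_i\}$ on $M\times(0,1]$ subordinate to the sets $\{(x,t)\mid\|x-c_i\|<t\}$. The map $H_t(x)=\sum\chi_i(x,t)c_i$ takes values in $C$ and moves points by less than $t$. So $C$ is homotopy dense, and $M$ is a $Q$-manifold by (T1) and (T2). Compact subsets of $X$ are $Z$-sets.

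Let $F_n$ be the convex hull of $c_1,\dots,c_n$. Given $L$, $j$ and $\varepsilon>0$, choose $n\geq j$ such that $L$ lies within $\varepsilon$ of $F_n$. A partition of unity on $M\setminus F_n$ gives a retraction $r\colon M\to F_n$ with $\|r(x)-x\|\leq2\dist(x,F_n)$. Since $M$ is infinite-dimensional, there is an embedding $e$ of $L$ into a simplex whose vertices are among the $c_i$ and are linearly independent modulo the span of $F_n$. For small $\eta>0$ put
\[
h(x)=(1-t(x))\,r(x)+t(x)\,e(x),\qquad t(x)=\eta\dist(x,F_j).
\]
Then $h$ maps $L$ into some $F_{n'}$, fixes $L\cap F_j$, and moves points by less than $3\varepsilon$. The class of $h(x)$ modulo the span of $F_n$ determines $t(x)$, and it determines $e(x)$ when $t(x)>0$. Hence $h$ is injective, and $\bigcup F_n$ is an fd-cap set. The rest follows from (T4).
\end{proof}

\subsection{A criterion for absorbers}

\begin{Definition}
An $F_{\sigma\delta}$-subset $X$ of a $Q$-manifold $(M,d)$ has \emph{property} (U) if it lies in a $\sigma Z$-set $E$ for which the following holds. Let $A\subset Q$ be an $F_{\sigma\delta}$-set, $U\subset Q$ an open set, $f\colon U\to M$ a null-homotopic map, and $\delta\colon U\to(0,\infty)$ a map. Then there is an injective map $g\colon U\to E$ with $d(f,g)<\delta$ and $g^{-1}(X)=A\cap U$.
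\end{Definition}

This does not depend on $d$. It passes from $X\subset M$ to $X\times P\subset M\times P$ for any finite-dimensional manifold $P$, possibly with boundary, since it suffices to change the first component of $f$.

We will encode an $F_{\sigma\delta}$-set $A\subset Q$ by functions. Write $A=\bigcap_{n\geq1}A_n$ with $A_n$ decreasing, and write $A_n=\bigcup_{k\geq1}A_{n,k}$ with $A_{n,k}$ compact and increasing in $k$. Using a metric on $Q$ bounded by $1$, put
\begin{equation}\label{eqn_code}
e_{n,k}(q)=\dist(q,A_{n,k})\qquad(n,k\geq1),
\end{equation}
with the value $1$ if $A_{n,k}$ is empty. This is nonincreasing in $k$, and it vanishes for large $k$ exactly when $q\in A_n$. Also let $e_{1,0},e_{2,0},\dots$ be a list of the coordinate functions of $Q$ in which each occurs infinitely often. Every tail of the sequence $(e_{n,0}(q))_n$ determines $q$. Finally, for $n\geq 1$ and $\psi\in[0,\infty]$ let
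\[
w_n(\psi)=\min\{1,\max\{0,\psi-n+1\}\}.
\]

\begin{Lemma}\label{lem_U}
A set with property {\rm(U)} is an absorber, and $\Omega\subset Q$ has property {\rm(U)}.
\end{Lemma}

\begin{proof}
Let $f\colon Q\to M$ be a $Z$-embedding on $L$, and let $U=Q\setminus L$. Since $f(L)$ is a $Z$-set, a small homotopy relative to $L$ arranges that $f(U)\cap f(L)=\emptyset$. Apply (U) to $f|_U$ with $\delta$ small and at most $\frac12\dist(f(q),f(L))$. Extending $g$ by $f|_L$ gives a continuous injection of $Q$ into $f(L)\cup E$. It is a $Z$-embedding by (T3).

For $\Omega$, let $E$ be the set of matrices having a zero entry, which is a $\sigma Z$-set. Clearly $\Omega$ is an $F_{\sigma\delta}$-subset of $Q$ contained in $E$. Let $e(q)$ be the matrix whose $n$th row is $(0,e_{n,0}(q),e_{n,1}(q),\dots)$. For a map $\psi\colon U\to(0,\infty)$ put
\[
g(q)_{n,k}=w_{n+k}(\psi(q))\,f(q)_{n,k}+\big(1-w_n(\psi(q))\big)\,e(q)_{n,k}.
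\]
If $\psi$ is large enough, then $d(f,g)<\delta$. The first term has finitely many nonzero entries, and all but finitely many rows of $g(q)$ equal those of $e(q)$. So $g$ is injective, $g(U)\subset E$, and $g^{-1}(\Omega)=A\cap U$.
\end{proof}

\subsection{Recognizing the models}

\begin{Definition}\label{def_config}
Let $S$ be a point or $S^1$. A \emph{configuration over $S$} consists of a space $N$, closed subsets $N^+$ and $N^-$, a map $\theta\colon N\to S$, and a set $X\subset M=N\times(0,\infty)$. With $N^0=N^+\cap N^-$, $M^\pm=N^\pm\times(0,\infty)$ and $M^0=N^0\times(0,\infty)$, we require that:
\begin{enumerate}
\item $M$ and $M^\pm$ are $Q$-manifolds, and $\theta$ is a homotopy equivalence from each of $N$, $N^\pm$ to $S$;
\item $M^+\cup M^-$ is a $Z$-set in $M$, and $M^0$ is a $Z$-set in $M^+$ and in $M^-$;
\item $X$ meets $M\setminus(M^+\cup M^-)$ in an fd-cap set, and it meets each of $M^\pm\setminus M^0$ in a set with property (U).
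\end{enumerate}
The configuration has \emph{type} I if $N^0=\emptyset$. It has \emph{type} II if $S=S^1$, $\theta$ maps $N^0$ homeomorphically onto $S^1$, and $X\cap M^0$ consists of the points of $M^0$ where $\theta\in\Q/\Z$.
\end{Definition}

\begin{Proposition}\label{prop_recognition}
For a configuration of type {\rm I}, $X\cong S\times\Y\times\R$. For one of type {\rm II}, $X\cong\Y_0\times\R$.
\end{Proposition}

\begin{proof}
First we realize the models as configurations. For type I take
\[
N=S\times Q\times[-1,1],\qquad N^\pm=S\times Q\times\{\pm1\},\qquad X=S\times\Y\times(0,\infty).
\]
For type II take
\[
N=S^1\times\Cone(Q\times[-1,1]),\qquad N^\pm=S^1\times\Cone(Q\times\{\pm1\}),\qquad X=\Y_0\times(0,\infty).
\]
The three cones are Hilbert cubes by (T1), which gives (1). Condition (2) follows from linear contractions. In (3), the relevant pairs are products of $(Q,\sigma)$ and $(Q,\Omega)$ with finite-dimensional manifolds. So (3) follows from Lemma~\ref{lem_convex}, locality in (T4), and Lemma~\ref{lem_U}.

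It remains to compare two configurations of the same type over $S$. We mark the second one by primes. Let $\bar M=N\times[0,\infty)$, and define $\bar M^\pm$ and $\bar M^0$ likewise. The spaces $\bar M$ and $\bar M^\pm$ are $Q$-manifolds by (T2), and condition (2) holds for the barred spaces by transitivity of homotopy density. Condition (3) also holds for them, with the same $X$. To see this, first push the given compact set $L$, or the given map $f$, slightly away from $N\times\{0\}$. For $L$ use an embedding $[0,\infty)\to(0,\infty)$ which is the identity outside a small neighborhood of $0$, so that $F_j$ stays fixed.

Let $P$ be one of $\bar M$, $\bar M^+$, $\bar M^-$. Since $[0,\infty)\times[0,1]\cong[0,\infty)^2$, (T3) gives
\begin{equation}\label{eqn_stable}
P\cong P\times[0,\infty)\cong S\times Q\times[0,\infty).
\end{equation}
After reflecting $S$ if necessary, the first coordinate is homotopic to $\theta$.

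\smallskip
\emph{Claim.} Let $h\colon Z\to Z'$ be a homeomorphism between $Z$-sets of $P$ and $P'$ with $\theta'h\simeq\theta|_Z$. Let $W\subset P\setminus Z$ and $W'\subset P'\setminus Z'$ be both fd-cap sets or both absorbers of these open sets. Then $h$ extends to a homeomorphism $H\colon P\to P'$ with $H(W)=W'$ and $\theta'H\simeq\theta$.
\smallskip

Identify $P$ and $P'$ through~\eqref{eqn_stable}. Then $h$ is homotopic to the inclusion of $Z$. The two maps are properly homotopic, because their last coordinates are proper functions to $[0,\infty)$ and can be interpolated linearly. By (T3), $h$ extends to a homeomorphism $H_1$ with $\theta'H_1\simeq\theta$. Now apply (T5) in $P'\setminus Z'$ to $H_1(W)$ and $W'$. Use a cover by sets which are small compared with their distance to $Z'$ and on which $\theta'$ varies by less than $\frac12$. The resulting homeomorphism extends by the identity over $Z'$ and preserves the homotopy class of $\theta'$. This proves the claim.

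In type II, $\theta$ and $\theta'$ identify $\bar M^0$ with $\bar M'^0$, matching $X$ with $X'$ there. In type I these sets are empty. By the claim and Lemma~\ref{lem_U}, this identification extends to homeomorphisms $\bar M^\pm\to\bar M'^\pm$ which match $X$ with $X'$. Together they give a homeomorphism $h\colon\bar M^+\cup\bar M^-\to\bar M'^+\cup\bar M'^-$. We have $\theta'h\simeq\theta$ on each of the two pieces, and hence on their union, since their intersection is empty or connected. Applying the claim once more, to the fd-cap sets, extends $h$ to a homeomorphism $\bar M\to\bar M'$ carrying $X$ onto $X'$.
\end{proof}

\section{Toric polytopes}\label{sec_toric}

Support functions embed the space of convex bodies in $\R^n$, with the Hausdorff metric, as a locally compact convex subset of $C(S^{n-1})$. They turn Minkowski sums into sums~\cite{Sc}. The metric on $\cD(n)$ is the volume of the symmetric difference, and it induces the same topology as the Hausdorff metric, see~\cite{PS}.

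\begin{proof}[Proof of Theorem~\ref{thm_C}]
Enumerate the normal fans of rational $n$-polytopes as $\Sigma_1,\Sigma_2,\dots$. By toric resolution of singularities, each of them is refined by the normal fan of a Delzant polytope, see~\cite[Section~11.1]{CLS} and~\cite{PS}. The normal fan of a Minkowski sum is the coarsest common refinement of the fans of the summands. So we can choose inductively Delzant polytopes $P_k$ whose fans refine both $\Sigma_k$ and the fan of $P_{k-1}$.

Let $C\subset\cD(n)$ be the set of polytopes having the same normal fan as some $P_k$. These fans form a chain under refinement, so $C$ is convex. If $P$ has fan $\Sigma_k$, then $P+\varepsilon P_k\in C$ for all $\varepsilon>0$. Hence $C$ is dense in the space of convex bodies.

The polytopes with a given fan form a locally compact subset of a finite-dimensional space. So $\cD(n)$ is a countable union of finite-dimensional compact sets. Adding a ball of radius $t$ shows that the complement of $\cD(n)$ is homotopy dense, since $n\geq2$. Lemma~\ref{lem_convex} now applies.
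\end{proof}

In the plane we need a more explicit convex family. A rational number which is not an integer is the mediant of a unique pair of neighbors, called its \emph{parents}. The \emph{parent} of a nonzero integer $k$ is $k-\operatorname{sgn}k$. A set of rationals is \emph{saturated} if it contains the parents of each of its elements. Unions of saturated sets are saturated, and every finite set lies in a finite saturated set.

\begin{Definition}
A compact rational polygon is \emph{saturated} if it has two vertical edges, and the slopes of its top edges and the slopes of its bottom edges each form a saturated set.
\end{Definition}

\begin{Lemma}\label{lem_saturated}
Saturated polygons are Delzant. They are closed under Minkowski sums and positive dilations, and they are dense among convex bodies. For every finite $\Gamma\subset\Q$ there are arbitrarily small saturated polygons having all elements of $\Gamma$ among both their top and their bottom slopes.
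\end{Lemma}

\begin{proof}
Let $s<s'$ be consecutive elements of a finite saturated set. If both are integers, then $s'=s+1$. Otherwise suppose that $s'$ has the larger denominator (or that the denominators are equal), the other case being symmetric. The lower parent $p$ of $s'$ satisfies $p\leq s$. Every fraction strictly between the neighbors $p$ and $s'$ has larger denominator than $s'$, so $s=p$. Thus $s$ and $s'$ are neighbors. The largest and smallest elements of the set are integers. Hence saturated polygons are Delzant.

The set of top slopes of a Minkowski sum is the union of the sets of top slopes of the summands, and likewise for the bottom. This gives closure under sums. For the last statement, add up a short vertical segment and short segments whose slopes form a finite saturated set containing $\Gamma$. Adding a suitable polygon of this kind to a compact rational polygon makes it saturated, which gives density.
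\end{proof}

\section{Semitoric polygons}\label{sec_semitoric}

\subsection{The ambient space}
Recall that closed sets converge \emph{in the sense of Kuratowski} when their distance functions converge pointwise. With this topology the closed convex subsets of $\R^2$, including the empty set, form a compact metrizable space.

\begin{Lemma}\label{lem_convergence}
For $K_n,K\in\cB$ the following are equivalent:
\begin{enumerate}
\item $\nu(K_n\ast K)\to0$;
\item $K_n\to K$ in the sense of Kuratowski;
\item the endpoints of $I_{K_n}$ converge in $[-\infty,\infty]$ to those of $I_K$, and $y^\pm_{K_n}\to y^\pm_K$ pointwise on the interior of $I_K$.
\end{enumerate}
The space $\cB$ is locally compact, and on its compact elements the topology is the Hausdorff one.
\end{Lemma}

\begin{proof}
If closed convex sets converge to $K'$ in the sense of Kuratowski, then their indicator functions converge to that of $K'$ off $\partial K'$. So under (1) every subsequential limit of $(K_n)$ equals $K$, which gives (2).

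Under (2), the same remark gives the pointwise convergence in (3). This convergence at three points, together with concavity and convexity, implies that $K_n\subset\{|y|\leq c(1+|x|)\}$ for some $c$ and all large $n$. With this bound, (2) gives the convergence of the endpoints, and (3) gives (1) by dominated convergence.

The first remark also shows that $\cB$ is open in the compact space of closed convex sets. Indeed, having an interior point whose vertical slice is bounded is an open condition. The last statement is standard~\cite{Sc}.
\end{proof}

Fix $m\geq0$ and put $\phi_\la(x)=\sum_{j=1}^m\max\{0,x-\la_j\}$. Let $\cK$ be the space, modulo vertical translations, of pairs $(\De,\la)$ such that $\De\in\cB$, the numbers $\la_1<\dots<\la_m$ are interior points of $I_\De$, and $y_\De^++\phi_\la$ is concave. Then $\cP=\cP_m$ is a subspace of $\cK$. The \emph{straightening} of $(\De,\la)$ is
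\[
\widehat\De=\{(x,y)\mid x\in I_\De,\ y^-_\De(x)\leq y\leq y^+_\De(x)+\phi_\la(x)\}\in\cB.
\]
By Lemma~\ref{lem_convergence}, the map $(\De,\la)\mapsto(\widehat\De,\la)$ is a homeomorphism onto the set of pairs $(K,\la)$ with $y^+_K-y^-_K\geq\phi_\la$ on $I_K$.

Straightening removes the fake corners and turns the hidden corners into Delzant corners. Adding the same integer to two slopes does not affect whether they are neighbors. Therefore $(\De,\la)\in\cP$ if and only if the following both hold:
\begin{itemize}
\item $\widehat\De$ is a rational polygon whose corners are Delzant, except possibly over the right endpoint of $I_\De$;
\item the corners of $\De$ over that endpoint, if there is one, are Delzant.
\end{itemize}

Choose interior points $x_1<x_2$ of $I_\De$ depending continuously on its endpoints, for instance by trisecting $\arctan I_\De$. Let
\[
y=\theta(\De)x+\beta(\De)
\]
be the line through the points of the bottom boundary over $x_1$ and $x_2$. The functions $\theta$ and $\beta$ are continuous, and the map $(x,y)\mapsto(x,y+cx+c')$ adds $(c,c')$ to $(\theta,\beta)$. We may therefore identify $\cK$ with the slice $\beta=0$. In particular $\cK$ is locally compact, since concavity is a closed condition. Moreover, real shears give $\cK\cong\R\times\theta^{-1}(0)$, so $\cK\to\cK/\Z$ is a covering map.

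Let $\cK^c\subset\cK$ be the open set where $\De$ is compact. Let $\cK^+$ and $\cK^-$ be the closed sets where $I_\De$ is unbounded above and below, respectively, and let $\cK^0=\cK^+\cap\cK^-$. The reflection $x\mapsto-x$ preserves $\cK$ and $\cP$, reverses the action of $\Z$, and exchanges $\cK^+$ with $\cK^-$.

\begin{Lemma}\label{lem_strata}
The set $\cK^0$ is empty if $m\geq1$, and it consists of the non-vertical strips if $m=0$. The set $\cK^c$ is homotopy dense in $\cK$, and $\cK^\pm\setminus\cK^0$ is homotopy dense in $\cK^\pm$, through homotopies commuting with $\Z$.
\end{Lemma}

\begin{proof}
If $I_\De=\R$, then the positive concave function $y_\De^+-y_\De^-$ is constant. So $y_\De^\pm$ are affine, and $y_\De^++\phi_\la$ can be concave only if $m=0$.

Let $\rho=\dist(0,I_\De)+\sum|\la_j|$. For the first homotopy intersect $\De$ with $\{|x|\leq\rho+1/t\}$. For $\cK^+$ intersect it with $\{x\geq-\rho-1/t\}$, and treat $\cK^-$ by reflection. Continuity follows from Lemma~\ref{lem_convergence}.
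\end{proof}

\subsection{Compact polygons}

\begin{Proposition}\label{prop_compact}
$\cK^c$ is a contractible $Q$-manifold, and $\cP_m^c$ is an fd-cap set in it.
\end{Proposition}

\begin{proof}
For a convex body $K$ write $I_K=[a(K),b(K)]$, and let $\ell(K)\geq0$ be the length of its rightmost face. The function $y_K^+-y_K^--\phi_\la$ is concave and is nonnegative at $a(K)$. So it is nonnegative on $I_K$ exactly when it is nonnegative at $b(K)$. Straightening thus identifies $\cK^c$ with the set of pairs $(K,\la)$ such that
\begin{equation}\label{eqn_linear}
a(K)<\la_1<\dots<\la_m<b(K),\qquad \ell(K)\geq\sum_{j=1}^m\big(b(K)-\la_j\big),
\end{equation}
where we fix the vertical position by $\max_Ky=0$. The quantities $a$, $b$, $\ell$ and $\max_Ky$ are linear under Minkowski combinations. Hence $\cK^c$ becomes a locally compact convex subset of $C(S^1)\times\R^m$.

Let $C$ consist of the pairs with $K$ saturated and the last inequality in~\eqref{eqn_linear} strict. This set is convex by Lemma~\ref{lem_saturated}. For such a pair, $\De$ has a right vertical edge whose adjacent edges have integer slopes, so $C\subset\cP_m^c$.

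To see that $C$ is dense, first add a short vertical segment to $K$, making the inequality strict. Next replace $K$ by a nearby circumscribed rational polygon with the same vertical supporting lines, which does not decrease $\ell$. Finally add a small saturated polygon so that the sum is saturated.

Whether a pair lies in $\cP_m^c$ depends only on the normal fan of $K$ and on whether the last inequality in~\eqref{eqn_linear} is strict. So $\cP_m^c$ is a countable union of finite-dimensional compact sets. Adding to $K$ the left half of a disc of radius $t$ preserves~\eqref{eqn_linear} and never gives a polygon. So the complement of $\cP_m^c$ is homotopy dense, and Lemma~\ref{lem_convex} applies.
\end{proof}

\subsection{Noncompact polygons}
For $K\in\cB$ with $I_K=[0,\infty)$ let $s^\pm(K)=\lim_{x\to\infty}y_K^\pm(x)/x$. Let $\cW$ be the space of such $K$, modulo vertical translations, with $s^+(K)-s^-(K)\geq m$. Let $\cW_D\subset\cW$ consist of the Delzant polygons.

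If $I_K=[a,\infty)$, concavity shows that $y_K^+-y_K^-\geq\phi_\la$ holds exactly when the limiting slopes differ by at least $m$. So straightening and translating by $-a$ give a $\Z$-equivariant homeomorphism of pairs
\begin{equation}\label{eqn_W}
\big(\cK^+\setminus\cK^0,\ \cP\cap\cK^+\setminus\cK^0\big)\cong(\Lambda\times\cW,\ \Lambda\times\cW_D),
\end{equation}
where $\Lambda=\{a<\la_1<\dots<\la_m\}\subset\R^{m+1}$. Let $d$ be a metric on $\cW$.

\begin{Proposition}\label{prop_tails}
Let $A\subset Q$ be an $F_{\sigma\delta}$-set, let $U\subset Q$ be open, and let $f\colon U\to\cW$ and $\delta\colon U\to(0,\infty)$ be maps. There is a map $g\colon U\to\cW$ with $d(f,g)<\delta$ such that:
\begin{enumerate}
\item $g(q)\in\cW_D$ if and only if $q\in A$;
\item the induced map $U\to\cW/\Z$ is injective;
\item the top boundary of each $g(q)$ contains a segment.
\end{enumerate}
\end{Proposition}

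\begin{proof}
We approximate a long initial part of $f(q)$ by a saturated polygon and then add an infinite Minkowski sum which records $q$. We will use the following elementary fact twice.

\begin{itemize}
\item[$(*)$] Let $K\in\cB$ with $[0,R]\subset I_K\subset[0,\infty)$. Suppose that over $[0,R]$ its top slopes are at least $c^+$ and its bottom slopes are at most $c^-$. If $z\in K$, $t\geq0$ and $c^-\leq s\leq c^+$, and if $z+t(1,s)$ has abscissa at most $R$, then $z+t(1,s)\in K$.
\end{itemize}

\smallskip
\emph{Step 1: the compact part.} Let $\eta\colon U\to(0,1)$ be a map, to be fixed in Step~6. For $q\in U$ let $K$ be the representative of $f(q)$ with $\beta=0$, and put
\[
R=1/\eta(q),\qquad K^R=K\cap\{x\leq R\},\qquad c^\pm(q)=y_K^\pm(R+1)-y_K^\pm(R).
\]
These depend continuously on $q$. We have $c^+-c^-\geq m$, and $(*)$ applies to $K$, $R$, $c^\pm$. By Lemma~\ref{lem_saturated} and a partition of unity, there is a continuous family of saturated polygons $D(q)$, with leftmost abscissa $0$, at Hausdorff distance less than $\eta(q)$ from $K^R$.

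Choose a locally finite cover of $U$ by open sets $U_i$, $i\geq1$, with compact closures in $U$, and rational numbers $p_i^-$, $p_i$, $r_i$, such that on $U_i$
\[
c^--\eta<p_i^-<c^-,\qquad c^+<p_i<r_i<c^++\eta .
\]
We may require that $p_i$ and $r_i$ be neighbors, and that the $p_i$ be pairwise distinct modulo $\Z$. Choose maps $\psi_i\colon U\to[0,\infty]$, vanishing outside $U_i$, such that at each point at least one $\psi_i$ equals $\infty$. Put $w_{i,n}(q)=w_n(\psi_i(q))$.

Let $Z_i\subset\{x\geq0\}$ be a saturated polygon which contains the origin, has diameter less than $2^{-i}\inf_{U_i}\eta$, and has $p_i^-,p_i,r_i$ among its top and its bottom slopes. Then
\[
D'(q)=D(q)+\sum_iw_{i,1}(q)Z_i
\]
is saturated and is within $2\eta(q)$ of $K^R$.

\smallskip
\emph{Step 2: the tail.} Put $s_{i,0}=r_i$, and for $n\geq1$ let $s_{i,n}$ be the mediant of $p_i$ and $s_{i,n-1}$. Put $s_{i,n,0}=s_{i,n}$, and for $k\geq1$ let $s_{i,n,k}$ be the mediant of $s_{i,n,k-1}$ and $s_{i,n-1}$. Then $s_{i,n}$ decreases to $p_i$ as $n\to\infty$, and $s_{i,n,k}$ increases to $s_{i,n-1}$ as $k\to\infty$. The parents of each of these mediants are the two numbers used to define it.

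Let $V(s)$ be the segment from the origin to $(1,s)$. With the functions $e_{n,k}$ from~\eqref{eqn_code} and the $e_{n,0}$ introduced there, define the \emph{blocks}
\[
B_{i,n}(q)=V(p_i^-)+\big(1+e_{n,0}(q)\big)V(s_{i,n})+\sum_{k\geq1}2^{-k}e_{n,k}(q)V(s_{i,n,k})
\]
for $n\geq1$, and put
\[
g_l(q)=D'(q)+\sum_i\sum_{n=1}^lw_{i,n}(q)B_{i,n}(q),\qquad g(q)=\bigcup_{l\geq1}g_l(q).
\]
The $g_l(q)$ are convex bodies which increase with $l$ and depend continuously on $q$. Since some $\psi_i(q)$ is infinite, $g_l(q)$ extends at least to $x=l$.

\smallskip
\emph{Step 3: continuity.} We claim that
\begin{equation}\label{eqn_stabilize}
g(q)\cap\{x\leq l\}=g_l(q)\cap\{x\leq l\}.
\end{equation}
Suppose that $w_{i,n}(q)>0$ for some $n>l$. Then $B_{i,1},\dots,B_{i,l}$ occur in $g_l(q)$ with weight $1$. So over $[0,l]$ the top slopes of $g_l(q)$ are at least $s_{i,l}$ and its bottom slopes are at most $p_i^-$. All segments in $B_{i,n}$ have slopes in $[p_i^-,s_{i,l}]$. Applying $(*)$ to one such block at a time proves~\eqref{eqn_stabilize}. Thus $g(q)\in\cB$ and $I_{g(q)}=[0,\infty)$, and $g$ is continuous by Lemma~\ref{lem_convergence}.

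\smallskip
\emph{Step 4: the edges.} The top boundary of $g(q)$ is obtained by listing the top edges of $D'(q)$ and the weighted segments in order of decreasing slope, until their total horizontal length becomes infinite. The bottom boundary is obtained similarly, in increasing order.

Among the finitely many indices with $\psi_i(q)=\infty$, let $i$ be the one with the largest $p_i$. For $j\neq i$, either $\psi_j(q)<\infty$ or $p_j<p_i$. In both cases only finitely many blocks $B_{j,n}$ of nonzero weight contain slopes greater than $p_i$. The slopes in a single block do not accumulate at any point from above. Consequently:
\begin{itemize}
\item[$(**)$] $s^+(g(q))=p_i$, and for all large $n$ the top edges of $g(q)$ with slopes in $[s_{i,n},s_{i,n-1})$ are exactly the segments of $B_{i,n}(q)$ with these slopes.
\end{itemize}
Likewise $s^-(g(q))$ is the smallest $p_j^-$ with $\psi_j(q)=\infty$. Hence $s^+(g(q))>c^+(q)$ and $s^-(g(q))<c^-(q)$, so $g(q)\in\cW$.

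\smallskip
\emph{Step 5: properties (1)--(3).} Property (3) follows from $(**)$. The class of $g(q)$ in $\cW/\Z$ determines $p_i$ modulo $\Z$. It therefore determines $i$ and $g(q)$ itself. For large $n$ the top edge of slope $s_{i,n}$ has horizontal length $1+e_{n,0}(q)$, and these lengths determine $q$. This proves (2).

If $q\notin A$, then $q\notin A_n$ for large $n$. By $(**)$, a bounded part of the top boundary then contains infinitely many edges, so $g(q)\notin\cW_D$.

Now let $q\in A$. For each $n$, the $k\geq 1$ with $e_{n,k}(q)>0$ form a finite initial segment. For each $j$, the $n$ with $w_{j,n}(q)>0$ form an initial segment, and if it is nonempty then $p_j^-,p_j,r_j$ are top and bottom slopes of $D'(q)$. So the top slopes and the bottom slopes of $g_l(q)$ are finite sets closed under taking parents. Thus $g_l(q)$ is a saturated polygon, and $g(q)\in\cW_D$ by~\eqref{eqn_stabilize} and Lemma~\ref{lem_saturated}.

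\smallskip
\emph{Step 6: the choice of $\eta$.} Every point of $K^R$ is within $2\eta$ of $g(q)$. Conversely, a point of $g(q)$ with abscissa $x\leq R-2\eta$ has the form $z+t(1,s)$, where $z\in D'(q)$, $0\leq t\leq x$ and $c^--\eta\leq s\leq c^++\eta$. Move $z$ by at most $2\eta$ into $K^R$, and move $s$ by at most $\eta$ into $[c^-,c^+]$. By $(*)$ the resulting point lies in $K$. So the original point is within $(2+x)\eta$ of $K$.

Any sets satisfying these two estimates converge to $f(q_0)$ in the sense of Kuratowski as $q\to q_0$ and $\eta\to0$. By Lemma~\ref{lem_convergence}, each $q_0\in U$ therefore has a neighborhood and a number $\eta_0>0$ such that $d(f,g)<\delta$ at the points of this neighborhood where $\eta\leq\eta_0$, regardless of the other choices. A partition of unity now gives a suitable $\eta$.
\end{proof}

\begin{Corollary}\label{cor_W}
$\cW$ is a contractible $Q$-manifold. The subsets $\cW_D\subset\cW$ and $\cW_D/\Z\subset\cW/\Z$ have property {\rm(U)}.
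\end{Corollary}

\begin{proof}
The space $\cW$ is locally compact by~\eqref{eqn_W}. Normalize by $y_K^-(1)=0$. Then $K\mapsto(y_K^+,y_K^-)$ embeds $\cW$ as a convex subset of the Fr\'echet space $C((0,\infty))^2$, so $\cW$ is an AR.

Let $E\supset\cW_D$ be the set of $K$ for which $y_K^+$ is affine on some interval. It is a countable union of $\Z$-invariant closed sets. The homotopy which adds $t\arctan x$ to $y_K^+$ commutes with $\Z$ and avoids $E$ for $t>0$. So $E$ and $E/\Z$ are $\sigma Z$-sets. Given two maps $Q\to\cW$, we can push one off $E$ by this homotopy and the other into $E$ by Proposition~\ref{prop_tails}. Hence $\cW$ is a $Q$-manifold by (T2).

For $l\geq1$ let $E_l$ be the set of $K$ such that $K\cap\{x\leq l\}$ is a rational polygon whose corners with $x<l$ are Delzant. This condition says that the normal fan of $K\cap\{x\leq l\}$ belongs to a certain countable set. The polygons with a given fan form a $\sigma$-compact set, so $E_l$ is a $\Z$-invariant $F_\sigma$-set. Therefore $\cW_D=\bigcap E_l$ and $\cW_D/\Z$ are $F_{\sigma\delta}$-sets. Property (U) now follows from Proposition~\ref{prop_tails}, because null-homotopic maps to $\cW/\Z$ lift to $\cW$.
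\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poly}]
By Lemma~\ref{lem_strata}, Proposition~\ref{prop_compact}, \eqref{eqn_W} and Corollary~\ref{cor_W}, each of the locally compact spaces $\cK$, $\cK^+$, $\cK^-$ contains a homotopy dense contractible $Q$-manifold. So each is a contractible $Q$-manifold. The set $\cP_m^c$ is homotopy dense in $\cK$, hence so is $\cP_m$, and $\cP_m$ is an AR.

Any contractible subspace of $\cK$ which is invariant under real shears is the product of $\R$ with its contractible slice $\theta=0$. So $\theta$ induces a homotopy equivalence from its quotient by $\Z$ to $S^1$. By locality, $\cP_m^c/\Z$ is an fd-cap set in $\cK^c/\Z\simeq S^1$. Part (1) now follows from (T4).

Next we write $\cK\cong N\times(0,\infty)$, compatibly with $\cK^\pm$ and with real shears.
\begin{itemize}
\item If $m\geq1$, let $N=\{\la_1=0\}$ and use horizontal translations, with $e^{\la_1}$ as the second coordinate.
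\item If $m=0$, let $N=\{\nu(\De)=1\}$ and use vertical dilations about the line $y=\theta(\De)x+\beta(\De)$, with $\nu(\De)$ as the second coordinate.
\end{itemize}
Put $N^\pm=N\cap\cK^\pm$. The spaces $N$ and $N^\pm$ are contractible.

With $X=\cP_m$ we obtain a configuration over a point. Dividing by $\Z$ and using $\theta$, we obtain a configuration over $S^1$ with $X=\cP_m/\Z$. Indeed, condition (1) of Definition~\ref{def_config} has just been checked, and (2) is Lemma~\ref{lem_strata}. Condition (3) follows from Proposition~\ref{prop_compact}, from \eqref{eqn_W} and Corollary~\ref{cor_W}, and from the reflection.

For $m\geq1$ both configurations have type I. For $m=0$, the set $N^0$ contains exactly one strip of each slope $\theta$, and a strip lies in $\cP_0$ exactly when its slope is rational. So the configuration over $S^1$ has type II. Proposition~\ref{prop_recognition} gives parts (2) and (3).
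\end{proof}

\section{Application to symplectic geometry}\label{sec_app}

A \emph{semitoric system} is an integrable system $(J,H)$ on a connected symplectic $4$-manifold such that $J$ is proper and generates an effective circle action, and all singularities are non-degenerate and have no hyperbolic blocks. It is \emph{simple} if each level set of $J$ contains at most one focus-focus point. An \emph{isomorphism} is a symplectomorphism which pulls $(J',H')$ back to $(J,f(J,H))$ for a smooth function $f$ with $\partial f/\partial H>0$.

\subsection{The invariants and the metric}
We recall the classification of~\cite{PV09,PV11} in the form used in~\cite[Section~6]{KPP}. An isomorphism class of simple semitoric systems with $m$ focus-focus points corresponds to the following data:
\begin{itemize}
\item a pair $(\De,\la)\in\cP_m$ together with integers $k_1,\dots,k_m$, modulo the action of $\Z$ whose generator shears $\De$ and adds $1$ to every $k_j$;
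\item heights $h_j$ with $0<h_j<y_\De^+(\la_j)-y_\De^-(\la_j)$;
\item $m$ formal power series in two variables without constant term, in each of which one linear coefficient is taken modulo $2\pi$.
\end{itemize}
All such data occur, and the system is compact exactly when $\De$ is.

The space $\cT$ is the topological disjoint union of the distinct sets $\cT_{m,\vec k}$, consisting of the classes which have a representative with $(k_j)=\vec k$. For $m\geq1$ this representative is unique. Convergence in $\cT_{m,\vec k}$ means convergence of the heights, of each Taylor coefficient, and of the polygons in the metric
\begin{equation}\label{eqn_metric}
\sum_{u\in\{0,1\}^m}\nu\big(t^u_\la(\De)\ast t^u_{\la'}(\De')\big),\qquad t_\la^u(x,y)=\Big(x,\ y+\sum_ju_j\max\{0,x-\la_j\}\Big).
\end{equation}
For $m=0$ the distance is the infimum of $\nu(\De\ast\De')$ over integral shears of $\De'$.

\begin{Remark}
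The polygon of a system is defined only up to vertical translation~\cite{VN,PPT}. These translations are not displayed in~\cite{Pa,KPP}, and we take the infimum of the distance over them. If one records the vertical position instead, then $\beta$ splits off one more factor $\R$. This leaves all statements unchanged, except that $\R\times\Y_0$ becomes $\R^2\times\Y_0$.
\end{Remark}

\begin{Lemma}\label{lem_product}
$\cT_0\cong\cP_0/\Z$, and for $m\geq1$ we have $\cT_{m,\vec k}\cong\cP_m\times(0,1)^m\times(S^1\times\R^\N)^m$.
\end{Lemma}

\begin{proof}
The first statement holds because shears and vertical translations act properly and by isometries. For the second, note that all the sets $t_\la^u(\De)$ lie in $\cB$. If $(\De_n,\la^n)\to(\De,\la)$, then~\eqref{eqn_metric} tends to zero by Lemma~\ref{lem_convergence}.

Conversely, suppose that~\eqref{eqn_metric} tends to zero. The term $u=0$ gives $\De_n\to\De$. The term where only $u_j$ is nonzero then gives $\max\{0,x-\la_j^n\}\to\max\{0,x-\la_j\}$ on the interior of $I_\De$. Taking $x>\la_j$ shows that $\la_j^n\to\la_j$. So~\eqref{eqn_metric} induces the topology of $\cP_m$.

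Finally, divide each $h_j$ by $y_\De^+(\la_j)-y_\De^-(\la_j)$, which is a positive continuous function on $\cP_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Combine Lemma~\ref{lem_product} with Theorem~\ref{thm_poly}. For $m\geq1$ the factors $\R$ and $(0,1)$ are absorbed by $\R^\N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_A}]
The space $\cP_m$ is an AR, and $\cP_0\to\cP_0/\Z$ is a covering map. Together with Lemma~\ref{lem_product}, this gives the first two statements.

The compact systems form an open subset of $\cT$. By Theorem~\ref{thm_A}, this subset is a countable union of completely metrizable subspaces. Now let $A\subset Q$ be an $F_{\sigma\delta}$-set which is not a $G_{\delta\sigma}$-set. Apply property (U) with $U=Q$ to a constant map into $\cK^\pm\setminus\cK^0$, or into its quotient by $\Z$. This shows that every neighborhood of a noncompact system contains a closed copy of $A$. Such a neighborhood is not a countable union of completely metrizable subspaces. Hence the topology distinguishes compact systems from noncompact ones, and every component contains both.
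\end{proof}

\subsection{The action topology}
Palmer, Pelayo and Tang~\cite{PPT} state the classification without separate integers $k_j$. For simple systems, with all cuts directed upward, it reads as follows. An isomorphism class corresponds to a pair $(\De,\la)\in\cP_m$, heights $h_j$ as above, and arbitrary \emph{action Taylor series} $\tilde s_1,\dots,\tilde s_m\in\R[[X,Y]]$. We omit their constant terms, which are determined by the marked points. These data are taken modulo the action of $\Z$ whose generator shears $\De$ and adds $2\pi X$ to every $\tilde s_j$.

Up to normalization, $k_j$ is the integer part of the coefficient of $X$ in $\tilde s_j/2\pi$, see~\cite[Theorem~1.1]{AHP}. Thus the topology of $\cT$ cuts the real line of values of this coefficient into intervals and closes each interval into a circle.

\begin{Definition}\label{def_action}
The \emph{action topology} on the set of isomorphism classes of simple semitoric systems with $m$ focus-focus points is the quotient by this $\Z$-action of the product topology on the data $(\De,\la)$, $(h_j)$ and $(\tilde s_j)$, where the series converge coefficientwise.
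\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Rescale the heights as in Lemma~\ref{lem_product}, and replace each $\tilde s_j$ by $\tilde s_j-2\pi\theta(\De)X$. This is a homeomorphism of the space of data, after which $\Z$ acts on the factor $\cP_m$ only. The quotient is therefore homeomorphic to $(\cP_m/\Z)\times\R^\N$. By Theorem~\ref{thm_poly}, this is homeomorphic to $S^1\times\R^\N\times\Y$.
\end{proof}

\end{document}
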